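\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title{On multisegments and epsilon factors in families:\\ a proof by commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mundy has studied families of irreducible representations of $p$-adic general linear groups which are given only through their Hecke traces. He showed that the Bernstein--Zelevinsky multisegments in such a family are locally constant up to unramified twists, and that the epsilon factors of functorial lifts can be interpolated near any unlinked member.

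We give one short proof of both theorems. The Hecke operators it needs are obtained from commutators in the dual of Zelevinsky's Hopf algebra, with no use of types, covers or base change. The proof also shows that the unlinkedness hypothesis can be dropped.
\end{abstract}

\section*{Introduction}

This paper gives a short proof of the two main theorems of Mundy's article \cite{Mu}, and removes a hypothesis from the second. We first describe the families to which they apply, whose definition is modelled on eigenvarieties.

Let $G$ be a finite product of groups $GL_{n_i}(F_i)$, where the $F_i$ are nonarchimedean local fields of characteristic zero. Following \cite[Definition 3.1]{Mu}, a \textit{generically irreducible family} $(X,\Sigma,R,T)$ for $G$ consists of a topological space $X$, a dense subset $\Sigma$, a $\C$-algebra $R$ of complex valued functions on $X$, and a linear map $T:C_c^\infty(G,\C)\to R$, subject to two conditions:
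\begin{enumerate}[label=(\roman*)]
\item Every function in $R$ has closed fibers.
\item Each $x\in\Sigma$ carries an irreducible smooth representation $\pi_x$ of $G$ with $T(f)(x)=\tr(f|\pi_x)$ for all $f$.
\end{enumerate}
In this introduction we take $G=GL_n(F)$; the text treats products. We write $Q(S)$ for the irreducible representation with multisegment $S$. It is a quotient of a standard module $\pi(S)$, as recalled in Section \ref{secbackground}. The first result is the following case of Theorem \ref{thmfamily}.

\begin{introthm}
\label{ithmfamily}
Let $(X,\Sigma,R,T)$ be a generically irreducible family for $GL_n(F)$. Every $x_0\in\Sigma$ has an open and closed neighborhood $X_0$ such that, for $x\in\Sigma\cap X_0$, the multisegment of $\pi_x$ is obtained from that of $\pi_{x_0}$ by twisting each segment by an unramified character.
\end{introthm}

The second is a case of Theorem \ref{thmepsilon}, which also covers Rankin--Selberg products of several families.

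\begin{introthm}
\label{ithmepsilon}
In the situation of Theorem \ref{ithmfamily}, fix $s\in\C$, a nontrivial additive character $\psi$ of $F$, and a finite dimensional algebraic representation $\varrho$ of $GL_n(\C)$. Then there is a Hecke operator $f$ such that $\mc{E}=T(f)\in R$ satisfies
\[\mc{E}(x)=\epsilon(\pi_x,s,\psi,\varrho)\qquad\text{for all }x\in\Sigma\cap X_0.\]
\end{introthm}

In their general forms these are \cite[Theorems 3.2 and 6.3]{Mu}, except that the second is proved there only when no two segments of $\pi_{x_0}$ are linked, and with $\mc{E}$ a polynomial in several traces. Mundy proves the first using the types of Schneider and Zink \cite{SZ}, two applications of local base change \cite{AC}, and a formula for the $p$-adic valuation of the dimension of a space of fixed vectors. For the second he uses in addition the types and covers of Bushnell and Kutzko \cite{BK}, an explicit description of the Jacquet modules of standard modules, a determinant of binomial sums, and a proof that unlinkedness persists in families.

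We replace all of this by one statement, Theorem \ref{thmdetect} below. The \textit{class} of a multisegment is the set of multisegments obtained from it by independent unramified twists of its segments. A function on a class is \textit{regular} if it is a Laurent polynomial in the twisting parameters.

\begin{introthm}
\label{ithmdetect}
Let $\Phi$ be a regular function on one class of multisegments for $GL_n(F)$, extended by zero to the other classes. Then there is a Hecke operator $f$ with $\tr(f|\pi(S))=\Phi(S)$ for all $S$.
\end{introthm}

Since the $Q(S)$ are related to the $\pi(S)$ by a unitriangular matrix, Theorem \ref{ithmfamily} follows in a few lines by taking $\Phi=1$, and Theorem \ref{ithmepsilon} by taking $\Phi$ to be the epsilon factor.

The idea behind our proof of Theorem \ref{ithmdetect} is visible for $GL_2$. Given $\pi$, add up the numbers $z_1/z_2-z_2/z_1$ over the unramified characters in its normalized Jacquet module, where $z_1,z_2$ are the values of the two components of the character at a uniformizer. The sum vanishes on every full principal series, by antisymmetry, and is a nonzero constant on the unramified twists of the Steinberg representation. This sum is the commutator of two linear forms coming from $GL_1$, for the convolution product dual to the Jacquet functors. In general, traces of Hecke operators are closed under convolution, and vanishing on all properly induced representations is preserved by commutators. Starting from supercuspidals, iterated commutators therefore isolate segments of any length. An exponential then takes us from segments to multisegments. The inputs are Zelevinsky's theory, Jacquet's lemma and the Bernstein center.

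Let us say what is due to others. As a statement, Theorem \ref{ithmdetect} is not new: it is the trace Paley--Wiener theorem of Bernstein, Deligne and Kazhdan \cite{BDK} for $GL_n$, written in the basis of standard modules. We do not assume that theorem. Proposition \ref{propjacquet} is a preliminary step in \cite{BDK}, and the proof we include, which combines a computation of Casselman \cite{Cas77} with the center, is in substance theirs. The commutators are suggested by Zelevinsky's description of his Hopf algebra in terms of functions on unitriangular matrices \cite{Zel}; see also \cite{LNT}. From \cite{Mu} we take the plan of reading off twists from traces on Jacquet modules, the monomial dependence of epsilon factors on twists, and the use of (i) for functions with finitely many values. To our knowledge, what is new is the argument of Section \ref{secdetect}, the deduction of both of Mundy's theorems from it, and the removal of unlinkedness.

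The use of Schneider--Zink types to control monodromy on eigenvarieties goes back to Bella\"iche and Chenevier \cite{BC}. For families given by modules or by Galois representations, rather than by traces, local factors have been interpolated by Helm and Moss \cite{HM} and by Disegni \cite{Dis}.

The paper has six sections. Section \ref{secbackground} collects the background, and Section \ref{secjacquet} treats traces on Jacquet modules. Sections \ref{secdetect}, \ref{secfamilies} and \ref{secepsilon} prove Theorems \ref{ithmdetect}, \ref{ithmfamily} and \ref{ithmepsilon}, the last two in their general forms. Section \ref{secremarks} comments on eigenvarieties.

\subsection*{Notation and conventions}
Throughout, $F$ is a nonarchimedean local field of characteristic zero, with normalized valuation $v$, uniformizer $\varpi$ and residue field of order $q$. We put $G_n=GL_n(F)$ and $\mc{H}_n=C_c^\infty(G_n,\C)$, with $G_0$ the trivial group, and we fix Haar measures. For a compact subgroup $K$, we let $e_K$ be its Haar measure of mass one, which acts as the projection onto $K$-fixed vectors.

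Representations are smooth and are taken up to isomorphism, and supercuspidal ones are irreducible. For $z\in\C^\times$, we write $\pi[z]$ for the twist of $\pi$ by $g\mapsto z^{v(\det g)}$. Thus $\pi\otimes|\det|=\pi[q^{-1}]$. Parabolic induction $\pi_1\times\pi_2$, and the Jacquet functor $r_{a,b}$ from $G_{a+b}$ to $G_a\times G_b$, are both \textit{normalized} and refer to block upper triangular parabolic subgroups.

\section{Background on multisegments and the Bernstein center}
\label{secbackground}

For a supercuspidal representation $\tau$ of $G_m$, $m\geq1$, and an integer $\ell\geq 1$, the set
\[\Delta=\Delta(\tau,\ell)=\{\tau,\tau[q^{-1}],\dotsc,\tau[q^{1-\ell}]\}\]
is a \textit{segment} of \textit{length} $\ell$ and \textit{degree} $m\ell$. We let $Q(\Delta)$ be the unique irreducible quotient of $\tau\times\dotsb\times\tau[q^{1-\ell}]$, and we put $\Delta[z]=\Delta(\tau[z],\ell)$. Two segments are \textit{linked} if their union is a segment different from both.

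A \textit{multisegment} is a finite multiset $S=\{\Delta_1,\dotsc,\Delta_r\}$ of segments, and its degree is the sum of their degrees. Its standard module is
\[\pi(S)=Q(\Delta_1)\times\dotsb\times Q(\Delta_r),\]
where, of any two linked segments, the one containing the last element of their union is placed first. We write $S'<S$ if $S'$ arises from $S$ in one or more steps, each replacing a linked pair by its union and its intersection (the latter is discarded if empty).

Let $\mc{A}_n$ be the complexified Grothendieck group of finite length representations of $G_n$, and let $\mc{A}=\bigoplus_{n\geq0}\mc{A}_n$. The following is Zelevinsky's theory \cite[\S\S1, 7, 9]{Zel}; for its formulation by quotients, see also \cite{Rod,Tad}.

\begin{theorem}
\label{thmzel}
\begin{enumerate}[label=(\alph*)]
\item Each $\pi(S)$ has a unique irreducible quotient $Q(S)$, and $S\mapsto Q(S)$ is a bijection from multisegments of degree $n$ to irreducible representations of $G_n$. The constituent $Q(S)$ occurs once in $\pi(S)$, and the others have the form $Q(S')$ with $S'<S$.
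\item The product $\times$ makes $\mc{A}$ a commutative graded algebra, and $m^*=\sum_{a,b\geq0}r_{a,b}$ is a coassociative algebra homomorphism $\mc{A}\to\mc{A}\otimes\mc{A}$.
\item With the convention that $Q(\Delta(\tau,0))=1$, we have
\begin{equation}
\label{eqcoproduct}
m^*Q(\Delta(\tau,\ell))=\sum_{k=0}^{\ell}Q(\Delta(\tau[q^{-k}],\ell-k))\otimes Q(\Delta(\tau,k)).
\end{equation}
\end{enumerate}
\end{theorem}

Only finitely many multisegments lie below a given one. Inverting the relations in (a) thus gives integers $a_{S,S'}$ with
\begin{equation}
\label{eqtriangular}
Q(S)=\pi(S)+\sum_{S'<S}a_{S,S'}\,\pi(S')\qquad\text{in }\mc{A}.
\end{equation}
In particular the $\pi(S)$ form a basis, so $\mc{A}$ is the polynomial algebra on the $Q(\Delta)$.

An irreducible representation $\pi$ is a constituent of $\tau_1\times\dotsb\times\tau_m$ for a unique multiset $\Supp(\pi)=\{\tau_1,\dotsc,\tau_m\}$ of supercuspidals, its \textit{support}. (We do not take it up to twist.) Since $m^*(\tau_1\times\dotsb\times\tau_m)=\prod_i(\tau_i\otimes1+1\otimes\tau_i)$, every constituent $\sigma_1\boxtimes\sigma_2$ of $r_{a,b}\pi$ has $\Supp(\sigma_1)\subset\Supp(\pi)$ as multisets. We use the Bernstein center \cite[Th\'eor\`eme 2.13]{Ber} in the following form.

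\begin{theorem}
\label{thmcenter}
Let $c$ be a function on the supports of irreducible representations of $G_n$ such that $c(\{\tau_1[z_1],\dotsc,\tau_m[z_m]\})$ is a Laurent polynomial in $z_1,\dotsc,z_m$ for every choice of the $\tau_i$. Then for each $f\in\mc{H}_n$ there is an element $c\cdot f\in\mc{H}_n$ with $\pi(c\cdot f)=c(\Supp(\pi))\,\pi(f)$ for all irreducible $\pi$.
\end{theorem}

\begin{definition}
For $S=\{\Delta_1,\dotsc,\Delta_r\}$ and $z\in(\C^\times)^r$, put $S[z]=\{\Delta_1[z_1],\dotsc,\Delta_r[z_r]\}$. The \textit{class} of $S$ is the set of all $S[z]$. A function $\Phi$ on this class is \textit{regular} if $\Phi(S[z])$ is a Laurent polynomial in $z$. We use the same words for a single segment.
\end{definition}

For $\tau$ supercuspidal, the group of $z$ with $\tau[z]\cong\tau$ is finite, as one sees from central characters. We write $I(\tau)$ for its order. The regular functions on the class of $\Delta=\Delta(\tau,\ell)$ are then spanned by the functions $\Delta[z]\mapsto z^d$ with $d\in I(\tau)\Z$.

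\section{A proposition on traces on Jacquet modules}
\label{secjacquet}

\begin{proposition}
\label{propjacquet}
Let $n=a+b$ and $L=G_a\times G_b$. For every $h\in C_c^\infty(L,\C)$ there is an $f\in\mc{H}_n$ such that $\tr(f|\pi)=\tr(h|r_{a,b}\pi)$ for all irreducible representations $\pi$ of $G_n$.
\end{proposition}

\begin{proof}
We may assume $a,b\geq1$. Let $P=LU$ be the upper parabolic subgroup and $U^-$ the opposite unipotent radical. Let $\|\cdot\|$ be the largest absolute value of an entry of a matrix, and for $g=(g_1,g_2)\in L$ put
\[\gamma(g)=\|g_1\|\,\|g_2^{-1}\|\in q^{\Z}.\]
The function $\gamma$ is submultiplicative. Conjugation by $g$ on $U$, and conjugation by $g^{-1}$ on $U^-$, multiply the norm of the off-diagonal block by at most $\gamma(g)$.

\textit{Step 1.} Suppose that $\gamma<1$ wherever $h\neq0$. After multiplying $h$ by the character $\delta_P^{-1/2}$, we may replace $r_{a,b}\pi$ by the space $\pi_U$ of coinvariants. Choose a principal congruence subgroup $K$ of positive level, with Iwahori factorization $K=K^+K_LK^-$ along $ULU^-$, such that $h$ is bi-invariant under $K_L$. View $h\,dg$ as a compactly supported measure on $G_n$, and put
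\[f=e_K*h*e_K\in\mc{H}_n,\qquad A=\int_Lh(g)\pi(g)\,dg.\]
If $\gamma(g)<1$, then $g^{-1}K^-g\subset K^-$ and $gK^+g^{-1}\subset K^+$. The first inclusion shows that for $w\in\pi^K$ the vector $Aw$ is fixed by $K^-$. It is also fixed by $K_L$, so $\pi(f)w=e_{K^+}Aw$. The second inclusion gives $e_{K^+}Ae_{K^+}=e_{K^+}A$. Hence
\[\pi(f)^kw=e_{K^+}A^kw\qquad(w\in\pi^K,\ k\geq1).\]

Taking $k=1$, we see that the projection $\pi^K\to(\pi_U)^{K_L}$ intertwines $f$ and $h$. This projection is surjective by Jacquet's lemma (\cite[\S3]{BZ}, \cite[Theorem 3.3.3]{Cas}). So it suffices to show that $\pi(f)$ is nilpotent on its kernel. If $w$ is in the kernel, then $e_{U_0}w=0$ for some compact open subgroup $U_0\subset U$. The operator $A^k$ is an integral of multiples of operators $\pi(g)$ with $\gamma(g)\leq q^{-k}$. For large $k$, all these $g$ satisfy $U_0\subset g^{-1}K^+g$, and so $e_{K^+}\pi(g)w=\pi(g)e_{g^{-1}K^+g}w=0$. Thus $\pi(f)^kw=0$.

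\textit{Step 2.} Now let $h$ be arbitrary. Let $t=\diag(\varpi^d1_a,1_b)$, which is central in $L$, and put $h_k(g)=h(t^{-k}g)$. As $\gamma(tg)=q^{-d}\gamma(g)$, we can fix $d$ so large that Step 1 applies to $h_k$ for every $k\geq1$. Let $f_k\in\mc{H}_n$ be the resulting operators.

Let $\Supp(\pi)=\{\tau_1,\dotsc,\tau_m\}$, with central characters $\omega_1,\dotsc,\omega_m$. For $J\subset\{1,\dotsc,m\}$ put $y_J=\prod_{i\in J}\omega_i(\varpi)^d$, and define functions $c_k$ of the support by
\[\prod_J(1-Y/y_J)=1-\sum_{k=1}^{2^n}c_k(\Supp(\pi))\,Y^k.\]
They satisfy the hypothesis of Theorem \ref{thmcenter}. On a constituent $\sigma=\sigma_1\boxtimes\sigma_2$ of $r_{a,b}\pi$, the element $t$ acts by one of the scalars $y_J$, because $\Supp(\sigma_1)\subset\Supp(\pi)$. For this $J$ we have $\sigma(h_k)=y_J^k\sigma(h)$ and $\sum_kc_k(\Supp(\pi))y_J^k=1$. Summing over the constituents gives
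\[\tr(h|r_{a,b}\pi)=\sum_{k=1}^{2^n}c_k(\Supp(\pi))\tr(h_k|r_{a,b}\pi).\]
So $f=\sum_kc_k\cdot f_k$ has the required property.
\end{proof}

\section{Detecting multisegments with Hecke operators}
\label{secdetect}

The linear forms on $\mc{A}$ make up an associative algebra under the convolution
\[\lambda*\mu=(\lambda\otimes\mu)\circ m^*.\]
Its unit is the projection $\eta$ onto $\mc{A}_0=\C$. Call $\lambda$ a \textit{trace form} if its restriction to each $\mc{A}_n$ equals $\tr(f_n|\cdot)$ for some $f_n\in\mc{H}_n$. By Proposition \ref{propjacquet}, \textit{the trace forms are a subalgebra}.

Call a linear form $E$ \textit{primitive} if $E(xy)=E(x)\eta(y)+\eta(x)E(y)$ for all $x,y\in\mc{A}$. This means that $E(\pi(S))=0$ unless $S$ has exactly one segment. If $E$ and $E'$ are primitive, then since $m^*$ is multiplicative,
\[(E*E')(xy)=(E*E')(x)\eta(y)+\eta(x)(E*E')(y)+E(x)E'(y)+E'(x)E(y).\]
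Hence the commutator $E*E'-E'*E$ is primitive too.

Since $\mc{A}$ is the polynomial algebra on the $Q(\Delta)$, a function $\phi$ on the set of all segments determines a primitive form $E_\phi$ and an algebra homomorphism $\lambda_\phi:\mc{A}\to\C$, both of which send $Q(\Delta)$ to $\phi(\Delta)$. Call $\phi$ \textit{good} if it is regular on each class and, in each degree, vanishes on all but finitely many classes.

\begin{lemma}
\label{lemprimitive}
If $\phi$ is good, then $E_\phi$ is a trace form.
\end{lemma}

\begin{proof}
Fix a supercuspidal $\tau$. For $\ell\geq1$ and $d\in I(\tau)\Z$, let $E_{\ell,d}$ be the primitive form which sends $Q(\Delta(\tau[z],\ell))$ to $z^d$ and kills all other $Q(\Delta)$. In each degree, $E_\phi$ is a finite linear combination of such forms for various $\tau$. So it suffices to treat the $E_{\ell,d}$, which we do by induction on $\ell$.

For $\ell=1$, choose a compact open subgroup $K$ with $\tau^K\neq0$. Then $f=e_K/\dim\tau^K$ has trace $1$ on every $\tau[z]$. Let $c$ take the value $z^d$ on the support $\{\tau[z]\}$ and vanish on all other supports. The trace of the operator $c\cdot f$ of Theorem \ref{thmcenter} is $E_{1,d}$.

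Now let $a,b\in I(\tau)\Z$. By \eqref{eqcoproduct}, the forms $E_{1,a}*E_{\ell,b}$ and $E_{\ell,b}*E_{1,a}$ take the respective values $(q^{-\ell}z)^az^b$ and $(q^{-1}z)^bz^a$ on $Q(\Delta(\tau[z],\ell+1))$, and they kill all other $Q(\Delta)$. Their difference is primitive, and therefore
\[E_{1,a}*E_{\ell,b}-E_{\ell,b}*E_{1,a}=(q^{-a\ell}-q^{-b})\,E_{\ell+1,a+b}.\]
Any $d\in I(\tau)\Z$ can be written as $a+b$ with $a,b\in I(\tau)\Z$ and $b\neq a\ell$. The scalar on the right is then nonzero, so $E_{\ell+1,d}$ is a trace form.
\end{proof}

\begin{lemma}
\label{lemmultiplicative}
If $\phi$ is good, then $\lambda_\phi$ is a trace form.
\end{lemma}

\begin{proof}
If a form vanishes on $\mc{A}_0$, then its $k$th convolution power vanishes on $\mc{A}_n$ for $k>n$. Power series in such a form are thus finite sums in each degree, and we may put
\[E=\log\lambda_\phi=\sum_{k\geq1}\frac{(-1)^{k-1}}{k}(\lambda_\phi-\eta)^{*k}.\]
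For every integer $j\geq0$, the form $\exp(jE)=\lambda_\phi^{*j}$ is multiplicative, because $\lambda_\phi$ and $m^*$ are. Both sides of the identity $\exp(jE)(xy)=\exp(jE)(x)\exp(jE)(y)$ are polynomials in $j$, and comparing their linear terms shows that $E$ is primitive. By \eqref{eqcoproduct}, we then have $E=E_\theta$ with
\[\theta(\Delta)=\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\sum\phi(\Delta_1)\dotsm\phi(\Delta_k),\]
where the inner sum runs over the ways of cutting $\Delta$ into $k$ consecutive nonempty segments. This formula shows that $\theta$ is good. So $E$ is a trace form by Lemma \ref{lemprimitive}, and hence so is $\lambda_\phi=\exp(E)$.
\end{proof}

\begin{theorem}
\label{thmdetect}
Let $\mf{s}$ be a class of multisegments of degree $n$, and let $\Phi$ be a regular function on $\mf{s}$, extended by zero. Then there is an $f\in\mc{H}_n$ such that $\tr(f|\pi(S))=\Phi(S)$ for every multisegment $S$ of degree $n$.
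\end{theorem}

\begin{proof}
Choose $S_0=\{\Delta_1,\dotsc,\Delta_r\}\in\mf{s}$ in which any two segments of the same class are equal, and write $\Delta_k=\Delta(\tau_k,\ell_k)$. Let $W$ be the group of permutations $w$ with $\Delta_{w(k)}=\Delta_k$ for all $k$. The Laurent polynomial $\Phi(S_0[z])$ is invariant under $W$, and under multiplication of any $z_k$ by an $I(\tau_k)$th root of unity. By linearity we may therefore assume that
\[\Phi(S_0[z])=\sum_{w\in W}\prod_{k=1}^rz_k^{d_{w(k)}},\qquad d_k\in I(\tau_k)\Z.\]
Let $\phi_k$ be the good function which sends $\Delta_k[z]$ to $z^{d_k}$ and vanishes on the other classes of segments. By Lemma \ref{lemmultiplicative}, for every $u\in\C^r$ the linear form
\[\pi(S)\mapsto\prod_{\Delta\in S}\bigl(u_1\phi_1(\Delta)+\dotsb+u_r\phi_r(\Delta)\bigr)\]
on $\mc{A}_n$ is the trace of an element of $\mc{H}_n$. It is a polynomial in $u$ of degree at most $n$, so by interpolation each of its coefficients is also such a trace. The coefficient of $u_1\dotsm u_r$ vanishes on $\pi(S)$ unless the segments of $S$ can be matched bijectively with $\Delta_1,\dotsc,\Delta_r$ so as to preserve classes, that is, unless $S\in\mf{s}$. Its value on $\pi(S_0[z])$ is the sum of $\prod_k\phi_{w(k)}(\Delta_k[z_k])$ over all permutations $w$. Only $w\in W$ contribute, and the sum is $\Phi(S_0[z])$.
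\end{proof}

\section{Application to families}
\label{secfamilies}

Let $G=\prod_{i=1}^NGL_{n_i}(F_i)$. A multisegment for $G$ is a tuple $S=(S_1,\dotsc,S_N)$, where $S_i$ is a multisegment of degree $n_i$ over $F_i$. We put $Q(S)=\boxtimes_iQ(S_i)$ and $\pi(S)=\boxtimes_i\pi(S_i)$, and we define classes and the relation $\leq$ componentwise. Taking tensor products shows that \eqref{eqtriangular} still holds.

For two classes, write $\mf{s}\prec\mf{t}$ if some member of $\mf{s}$ is strictly below some member of $\mf{t}$. Given $\mf{s}$, there are only finitely many such $\mf{t}$, since the degrees are fixed and $\mf{t}$ involves the same supercuspidals as $\mf{s}$ up to unramified twist. Let $\kappa(\mf{s})$ be the sum of the squares of the lengths of all the segments in a member of $\mf{s}$. Replacing a linked pair by its union and intersection preserves the sum of the two lengths and increases the larger one. Hence
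\begin{equation}
\label{eqkappa}
\mf{s}\prec\mf{t}\quad\Longrightarrow\quad\kappa(\mf{t})<\kappa(\mf{s}).
\end{equation}

Fix a generically irreducible family $(X,\Sigma,R,T)$ for $G$, and write $\pi_x=Q(S_x)$ for $x\in\Sigma$.

\begin{proposition}
\label{propinterpolate}
Let $\mf{s}=\mf{s}_1\times\dotsb\times\mf{s}_N$ be a class, and let $\Phi_i$ be a regular function on $\mf{s}_i$ for each $i$. Put $\Phi(S)=\prod_i\Phi_i(S_i)$ for $S\in\mf{s}$, and $\Phi(S)=0$ otherwise. Then there is an $f\in C_c^\infty(G,\C)$ such that $T(f)(x)=\Phi(S_x)$ for every $x\in\Sigma$ for which $S_x$ lies in no class $\mf{t}\succ\mf{s}$. In particular this holds whenever $S_x\in\mf{s}$.
\end{proposition}

\begin{proof}
Let $f=f_1\otimes\dotsb\otimes f_N$, where $f_i$ is given by Theorem \ref{thmdetect} for $\Phi_i$. By \eqref{eqtriangular},
\[T(f)(x)=\Phi(S_x)+\sum_{S'<S_x}a_{S_x,S'}\,\Phi(S').\]
A term of the sum can be nonzero only if $S'\in\mf{s}$, and then the class $\mf{t}$ of $S_x$ satisfies $\mf{t}\succ\mf{s}$. By \eqref{eqkappa}, such a class is never $\mf{s}$ itself.
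\end{proof}

\begin{theorem}
\label{thmfamily}
For every class $\mf{s}$ there is an open and closed subset $X_{\mf{s}}\subset X$ with
\[\Sigma\cap X_{\mf{s}}=\{x\in\Sigma\mid S_x\in\mf{s}\}.\]
In particular, if $x_0\in\Sigma$ and $\pi_{x_0}=\boxtimes_iQ(\Delta_{1,i},\dotsc,\Delta_{r_i,i})$, then $x_0$ has an open and closed neighborhood $X_0$ such that, for each $x\in\Sigma\cap X_0$, there are $z_{k,i}\in\C^\times$ with
\[\pi_x\cong\boxtimes_iQ(\Delta_{1,i}[z_{1,i}],\dotsc,\Delta_{r_i,i}[z_{r_i,i}]).\]
\end{theorem}

\begin{proof}
By induction on $\kappa(\mf{s})$, we construct $\xi_{\mf{s}}\in R$ whose value at $x\in\Sigma$ is $1$ if $S_x\in\mf{s}$ and $0$ otherwise. By \eqref{eqkappa}, we already have $\xi_{\mf{t}}$ for the finitely many classes $\mf{t}\succ\mf{s}$, if there are any. Take $f$ from Proposition \ref{propinterpolate} with all $\Phi_i=1$, and put
\[\xi_{\mf{s}}=T(f)\prod_{\mf{t}\succ\mf{s}}(1-\xi_{\mf{t}})\in R.\]
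If $S_x$ lies in some $\mf{t}\succ\mf{s}$, then $S_x\notin\mf{s}$ and $\xi_{\mf{s}}(x)=0$. Otherwise $\xi_{\mf{s}}(x)=T(f)(x)$, which is the desired value by the proposition.

By condition (i), the disjoint sets $\xi_{\mf{s}}^{-1}(0)$ and $\xi_{\mf{s}}^{-1}(1)$ are closed. Their union contains the dense set $\Sigma$, so it is all of $X$. We may thus take $X_{\mf{s}}=\xi_{\mf{s}}^{-1}(1)$.
\end{proof}

\section{Interpolation of epsilon factors}
\label{secepsilon}

We normalize class field theory so that uniformizers correspond to geometric Frobenius elements, and we also write $v:W_F\to\Z$ for the resulting homomorphism on the Weil group. For a Weil--Deligne representation $V$, let $V[z]$ be its twist by $w\mapsto z^{v(w)}$. Fix $s\in\C$ and a nontrivial additive character $\psi$ of $F$. We need two standard facts.
\begin{itemize}
\item The local Langlands correspondence \cite{HT,Hen} sends $Q(\Delta_1[z_1],\dotsc,\Delta_r[z_r])$ to $\bigoplus_kV_k[z_k]$, where $V_k$ corresponds to $Q(\Delta_k)$.
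\item The factor $\epsilon(V,s,\psi)$ is nonzero and is multiplicative in direct sums. Moreover $\epsilon(V[z],s,\psi)=z^{b(V)}\epsilon(V,s,\psi)$ for an integer $b(V)$ depending only on $V$ and $\psi$ \cite[\S3.4 and (4.1.6)]{Tate}.
\end{itemize}

For $1\leq j\leq M$, let $\pi^{(j)}$ be an irreducible representation of $G_{n^{(j)}}$, with Weil--Deligne representation $V^{(j)}$, and let $\varrho^{(j)}$ be a finite dimensional algebraic representation of $GL_{n^{(j)}}(\C)$. As in \cite[Definition 6.1]{Mu}, we set
\[\epsilon(\boxtimes_j\pi^{(j)},s,\psi,\boxtimes_j\varrho^{(j)})=\epsilon\bigl(\otimes_j(\varrho^{(j)}\circ V^{(j)}),s,\psi\bigr).\]

\begin{lemma}
\label{lemepsilon}
For $1\leq j\leq M$, let $\mf{s}^{(j)}$ be a class of multisegments of degree $n^{(j)}$, and let $\varrho=\boxtimes_j\varrho^{(j)}$. There are regular functions $\Phi^{(j)}$ on $\mf{s}^{(j)}$ such that, for all $S^{(j)}\in\mf{s}^{(j)}$,
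\[\epsilon(\boxtimes_jQ(S^{(j)}),s,\psi,\varrho)=\prod_{j=1}^M\Phi^{(j)}(S^{(j)}).\]
\end{lemma}

\begin{proof}
Choose $S_0^{(j)}\in\mf{s}^{(j)}$, with $r_j$ segments, and let $\bigoplus_kV_k^{(j)}$ correspond to $Q(S_0^{(j)})$. Together these define a Weil--Deligne parameter $(\rho,\mathsf{N})$ with values in $\widehat{G}=\prod_jGL_{n^{(j)}}(\C)$. For $z=(z^{(j)})_j$ in the torus $\prod_j(\C^\times)^{r_j}$, let $\iota(z)\in\widehat{G}$ act on $V_k^{(j)}$ by the scalar $z_k^{(j)}$. Then $\iota(z)$ commutes with $\rho$ and $\mathsf{N}$, and the parameter of $\boxtimes_jQ(S_0^{(j)}[z^{(j)}])$ is
\[\bigl(w\mapsto\iota(z)^{v(w)}\rho(w),\ \mathsf{N}\bigr).\]
Decompose the space of $\varrho$ into weight spaces $V_\mu$ for the torus. Each is a subrepresentation of $\varrho\circ(\rho,\mathsf{N})$, and composing the displayed parameter with $\varrho$ gives $\bigoplus_\mu V_\mu[\mu(z)]$. Its epsilon factor is
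\[C\prod_\mu\mu(z)^{b(V_\mu)}=C\prod_{j=1}^M\nu_j(z^{(j)}),\]
where $C\neq0$ is the value at $z=1$ and each $\nu_j$ is a Laurent monomial. Setting $z^{(j')}=1$ for all $j'\neq j$ shows that $\nu_j(z^{(j)})$ depends only on the multisegment $S_0^{(j)}[z^{(j)}]$. It therefore defines a regular function $\Phi^{(j)}$ on $\mf{s}^{(j)}$. Finally, we absorb $C$ into $\Phi^{(1)}$.
\end{proof}

\begin{theorem}
\label{thmepsilon}
For $1\leq i\leq N$, let $F_i$ be a nonarchimedean local field of characteristic zero, let $\psi_i$ be a nontrivial additive character of $F_i$, and let $s_i\in\C$. For $1\leq j\leq M$, suppose given:
\begin{itemize}
\item integers $n_i^{(j)}\geq0$ and finite dimensional algebraic representations $\varrho_i^{(j)}$ of $GL_{n_i^{(j)}}(\C)$;
\item a generically irreducible family $(X^{(j)},\Sigma^{(j)},R^{(j)},T^{(j)})$ for $\prod_iGL_{n_i^{(j)}}(F_i)$, whose member at $x\in\Sigma^{(j)}$ we write as $\boxtimes_i\pi_{i,x}^{(j)}$;
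\item a point $x_0^{(j)}\in\Sigma^{(j)}$.
\end{itemize}
Then each $x_0^{(j)}$ has an open and closed neighborhood $X_0^{(j)}$, and there are functions $\mc{E}_i^{(j)}\in R^{(j)}$ lying in the image of $T^{(j)}$, such that
\[\prod_{j=1}^M\mc{E}_i^{(j)}(x^{(j)})=\epsilon\bigl(\boxtimes_j\pi_{i,x^{(j)}}^{(j)},s_i,\psi_i,\boxtimes_j\varrho_i^{(j)}\bigr)\]
for every $i$ and all $x^{(j)}\in\Sigma^{(j)}\cap X_0^{(j)}$.
\end{theorem}

\begin{proof}
Let $\mf{s}_1^{(j)}\times\dotsb\times\mf{s}_N^{(j)}$ be the class of the multisegment at $x_0^{(j)}$, and let $X_0^{(j)}$ be the open and closed set which Theorem \ref{thmfamily} attaches to it. Fix $i$. Lemma \ref{lemepsilon}, applied over $F_i$, writes the right hand side as a product over $j$ of regular functions $\Phi^{(j)}$ on the classes $\mf{s}_i^{(j)}$. Apply Proposition \ref{propinterpolate} to the $j$th family, with $\Phi^{(j)}$ in the $i$th place and the constant function $1$ in the others. If $f$ is the resulting operator, we take $\mc{E}_i^{(j)}=T^{(j)}(f)$.
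\end{proof}

\section{Remarks on families coming from eigenvarieties}
\label{secremarks}

In \cite[\S7]{Mu}, generically irreducible families are obtained from the eigenvarieties of Urban \cite{Urb}, with $R$ a ring of rigid analytic functions. Temperedness of the classical members is invoked there in order to verify unlinkedness. Theorem \ref{thmepsilon} applies at every point of $\Sigma$, so this input is not needed for the analytic variation of local epsilon factors. Note also that the Hecke operators in that theorem are constructed from the classes $\mf{s}_i^{(j)}$ and the data $s_i,\psi_i,\varrho_i^{(j)}$ alone. The same operators therefore serve for all families.

\begin{thebibliography}{Cas77}

\bibitem[AC]{AC} J. Arthur and L. Clozel, \textit{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, Princeton Univ. Press, 1989.

\bibitem[BC]{BC} J. Bella\"iche and G. Chenevier, \textit{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).

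\bibitem[Ber]{Ber} J. Bernstein (r\'edig\'e par P. Deligne), \textit{Le ``centre'' de Bernstein}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 1--32.

\bibitem[BDK]{BDK} J. Bernstein, P. Deligne and D. Kazhdan, \textit{Trace Paley--Wiener theorem for reductive $p$-adic groups}, J. Analyse Math. 47 (1986), 180--192.

\bibitem[BZ]{BZ} J. Bernstein and A. Zelevinsky, \textit{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys 31:3 (1976), 1--68.

\bibitem[BK]{BK} C. Bushnell and P. Kutzko, \textit{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. 77 (1998), 582--634.

\bibitem[Cas77]{Cas77} W. Casselman, \textit{Characters and Jacquet modules}, Math. Ann. 230 (1977), 101--105.

\bibitem[Cas95]{Cas} W. Casselman, \textit{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.

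\bibitem[Dis]{Dis} D. Disegni, \textit{Local Langlands correspondence, local factors, and zeta integrals in analytic families}, arXiv:1807.10488.

\bibitem[HT]{HT} M. Harris and R. Taylor, \textit{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Stud. 151, Princeton Univ. Press, 2001.

\bibitem[HM]{HM} D. Helm and G. Moss, \textit{Deligne--Langlands gamma factors in families}, arXiv:1510.08743.

\bibitem[Hen]{Hen} G. Henniart, \textit{Une preuve simple des conjectures de Langlands pour $GL(n)$ sur un corps $p$-adique}, Invent. Math. 139 (2000), 439--455.

\bibitem[LNT]{LNT} B. Leclerc, M. Nazarov and J.-Y. Thibon, \textit{Induced representations of affine Hecke algebras and canonical bases of quantum groups}, in Studies in memory of Issai Schur, Progr. Math. 210, Birkh\"auser, 2003, 115--153.

\bibitem[Mun]{Mu} S. Mundy, \textit{On the Bernstein--Zelevinsky classification and epsilon factors in families}, arXiv:2308.09614.

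\bibitem[Rod]{Rod} F. Rodier, \textit{Repr\'esentations de $GL(n,k)$ o\`u $k$ est un corps $p$-adique}, S\'eminaire Bourbaki, exp. 587, Ast\'erisque 92--93 (1982), 201--218.

\bibitem[SZ]{SZ} P. Schneider and E.-W. Zink, \textit{$K$-types for the tempered components of a $p$-adic general linear group}, J. Reine Angew. Math. 517 (1999), 161--208.

\bibitem[Tad]{Tad} M. Tadi\'c, \textit{Induced representations of $GL(n,A)$ for $p$-adic division algebras $A$}, J. Reine Angew. Math. 405 (1990), 48--77.

\bibitem[Tat]{Tate} J. Tate, \textit{Number theoretic background}, Proc. Sympos. Pure Math. 33, Part 2, Amer. Math. Soc., 1979, 3--26.

\bibitem[Urb]{Urb} E. Urban, \textit{Eigenvarieties for reductive groups}, Ann. of Math. 174 (2011), 1685--1784.

\bibitem[Zel]{Zel} A. Zelevinsky, \textit{Induced representations of reductive $p$-adic groups II. On irreducible representations of $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 165--210.

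\end{thebibliography}
\end{document}
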